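# Global large solutions of the one-dimensional Brenner–Navier–Stokes–Fourier system with temperature-dependent coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eo, Eun and Kang proved that the one-dimensional Brenner–Navier–Stokes–Fourier system with constant transport coefficients has global solutions for large $H^k$ data, $k\ge3$, with bounds that depend on time. We prove global existence for coefficients that depend on the temperature, may vanish at absolute zero, and may grow at infinity. This includes the hard-sphere law $\theta^{1/2}$ for all values of the physical constants. Under Brenner's constitutive relation and for $\gamma\le5/3$, it includes Sutherland's law and all power laws $\theta^\beta$ with $0\le\beta\le12/5$. The data are arbitrarily large $L^2\cap L^\infty$ perturbations of a constant state, with volume and temperature bounded away from zero. The solution is smooth for $t>0$, its volume and temperature are bounded above and below uniformly in time, and it converges to the constant state. For $H^1$ data it is the unique strong solution.

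## 1. Introduction

In Lagrangian mass coordinates, the Brenner–Navier–Stokes–Fourier (BNSF) system for an ideal polytropic gas is

$$
\begin{aligned}
v_t-u_x&=\Big(\frac{\tau v_x}{v}\Big)_x,\\
u_t+p_x&=\Big(\frac{\mu u_x}{v}\Big)_x,\\
c_v\theta_t+pu_x&=\Big(\frac{\kappa\theta_x}{v}\Big)_x+\frac{\mu u_x^2}{v},
\end{aligned}
\qquad x\in\mathbb R,\ t>0. \tag{1.1}
$$

Here $v$ is the specific volume, $u$ the volume velocity and $\theta$ the temperature. We have $p=R\theta/v$ and $c_v=R/(\gamma-1)$, with $R>0$ and $\gamma>1$. We write $U=(v,u,\theta)$ and $\bar U=(1,0,1)$.

The coefficients $\tau,\mu,\kappa$ are smooth positive functions of $\theta\in(0,\infty)$. Brenner [2] proposed the relation $\tau=\kappa/c_p$, where $c_p=\gamma c_v$. Chapman–Enskog theory [4] gives $\mu,\kappa\propto\theta^\beta$, with $\beta=1/2$ for hard spheres and $\beta=1$ for Maxwell molecules.

### Previous results

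The best existence theorem for (1.1) known to us is due to Eo, Eun and Kang [6]. They assume that $\tau,\mu,\kappa$ are constants, that $U_0-\bar U\in H^k$ with $k\ge3$, and that $\inf v_0,\inf\theta_0>0$. They obtain a unique global solution with $U-\bar U\in C([0,T];H^k)\cap L^2(0,T;H^{k+1})$ for every $T$. Their bounds on $v$ and $\theta$ depend on $T$, and they do not treat large-time behaviour.

Feireisl and Vasseur [9] constructed global weak solutions of a multidimensional Brenner model. For temperature-dependent coefficients, travelling waves of (1.1) are constructed in [8]. The shock stability theory of [7] concerns such coefficients and assumes that large strong solutions exist.

For the classical system ($\tau=0$) with constant coefficients, large-data existence goes back to Kazhikhov and Shelukhin [13]. Li and Liang [15] obtained time-uniform temperature bounds and convergence on the line. When the viscosity depends on the temperature alone, the large-data results known to us need a small parameter. For example, $\gamma-1$ is small in [16], and the exponent of the viscosity is small, depending on the data, in the recent paper [19].

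### Main result

At high temperature we assume:

**(H)** There are $m,n\ge0$ with $m<n+1$ such that $\tau\gtrsim1$, $\mu\asymp\theta^m$ and $\kappa\asymp\theta^n$ for $\theta\ge1$.

At low temperature we assume one of the following two conditions.

**(L1)** For some $\alpha\in[0,1]$, we have $\mu\gtrsim\theta^{\alpha}$ and $\tau\gtrsim\theta^{1-\alpha}$ for $\theta\le1$.

**(L2)** The number $\Lambda=\sup_{\theta>0}\frac{(c_v\tau-\kappa)^2}{4c_v\tau\kappa}$ is finite. For some $\beta>1/2$, we have $\tau,\mu,\kappa\gtrsim\theta^\beta$ for $\theta\le1$, and

$$
\Lambda(\gamma-1)\big(\beta-\tfrac12\big)^2<\big(\beta+\tfrac\gamma2\big)\big(\gamma-(\gamma-1)\beta\big). \tag{1.2}
$$

None of these conditions involves the initial data.

**Theorem 1.** *Assume (H), and either (L1) or (L2). Let $N\ge2$, and let $U_0$ satisfy $v_0,\theta_0>0$ and*

$$
\|U_0-\bar U\|_{L^2}+\|U_0\|_{L^\infty}+\|1/v_0\|_{L^\infty}+\|1/\theta_0\|_{L^\infty}\le N. \tag{1.3}
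$$

*Then (1.1) has a solution $U\in C^\infty(\mathbb R\times(0,\infty))$ with $U-\bar U\in C([0,\infty);L^2)$ and $U(0)=U_0$. It has the following properties.*

*(a) There is a constant $C$, depending only on $N,R,\gamma$ and the functions $\tau,\mu,\kappa$, such that*

$$
C^{-1}\le v,\theta\le C,\qquad |u|\le C\qquad\text{on }\mathbb R\times(0,\infty),
$$

$$
\sup_{t\ge0}\|U(t)-\bar U\|_{L^2}^2+\int_0^\infty\|U_x\|_{L^2}^2\,dt\le C.
$$

*(b) For every $j\ge0$ and $t_1>0$, the norm $\|U(t)-\bar U\|_{H^j}$ is bounded on $[t_1,\infty)$, and*

$$
\|U(t)-\bar U\|_{L^\infty}+\|U_x(t)\|_{H^j}\to0\qquad(t\to\infty).
$$

*(c) If $U_0-\bar U\in H^k$ for an integer $k\ge1$, then*

$$
U-\bar U\in C([0,\infty);H^k)\cap L^\infty(0,\infty;H^k),\qquad U_x\in L^2(0,\infty;H^k).
$$

*In this case $U$ is, for each $T$, the only solution with these data such that $v,\theta>0$ and $U-\bar U\in C([0,T];H^1)\cap L^2(0,T;H^2)$.*

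**Corollary 2.** *Theorem 1 applies in each of the following cases, with arbitrary positive constants of proportionality.*

1. *$\tau,\mu,\kappa\propto\theta^\beta$ with $0\le\beta\le1/2$, for every $\gamma>1$.*
2. *$\tau=\kappa/c_p$ and $\mu,\kappa\propto\theta^\beta$, where either $0\le\beta\le1$ and $\gamma\le12$, or $0\le\beta\le12/5$ and $\gamma\le5/3$.*
3. *$\tau=\kappa/c_p$, $\gamma\le5/3$, and $\mu,\kappa\propto\theta^{3/2}/(\theta+\theta_*)$ with $\theta_*>0$ (Sutherland's law).*
4. *$\tau=\kappa/c_v$ and $\mu,\kappa\propto\theta^\beta$ with $0\le\beta<\gamma/(\gamma-1)$.*
5. *$\tau,\mu$ are constant and $\kappa\propto\theta^\beta$, for every $\beta\ge0$ and $\gamma>1$.*

*Proof.* Condition (H) is clear in each case. Cases 1 and 5, and case 4 with $\beta\le1/2$, satisfy (L1) with $\alpha=1/2$. The rest of case 4 satisfies (L2) with $\Lambda=0$.

If $\tau=\kappa/c_p$, then $\Lambda=(\gamma-1)^2/(4\gamma)$. A lower bound by $\theta^\beta$ on $(0,1]$ persists when $\beta$ is increased. So for cases 2 and 3 it suffices to check (1.2) at $\beta=1$ and $\beta=12/5$. At $\beta=1$ it reads $(\gamma-1)^3<8\gamma(\gamma+2)$, which holds for $1<\gamma\le12$. At $\beta=12/5$ with $\gamma\le5/3$, the left side is at most $\frac2{45}(1.9)^2<0.17$ and the right side is at least $2.9/15>0.19$. ∎

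**What is new.** Theorem 1 contains the theorem of [6] and extends it in three ways.

- All three coefficients may depend on the temperature and degenerate, with no small parameter.
- The bounds are uniform in time, and the solution converges to equilibrium.
- The regularity required of the data drops from $H^3$ to $H^1$ for existence and uniqueness, and to $L^2\cap L^\infty$ for existence.

To our knowledge, the last two points are new even for constant coefficients. We do not prove uniqueness below $H^1$. We also do not cover all Chapman–Enskog exponents, or the particular coefficients and distinct end states of [7].

**Method.** We bound, in this order, $1/\theta$, then $v$ and $1/v$, then $u$ in terms of $\sup\theta$, and finally $\theta$.

For $1/\theta$, we show that entropy dissipation controls the time integral of the cooling rate at the coldest point. Under (L2) this uses a generalized entropy of Harten [11]. The compatibility of such entropies with mass diffusion is studied in [10, 3]. The idea of applying De Giorgi's method to $v$ comes from [6]. We iterate on the measure of a set of times, which removes the dependence on $T$.

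The main step is the upper bound on $\theta$ in Section 5. It uses intrinsically scaled cylinders, in the spirit of DiBenedetto [5], and a quantitative strong maximum principle.

## 2. Standard tools

We write $\|\cdot\|_q$ for $L^q$ norms and $Q_\rho=[-\rho,\rho]\times[-\rho^2,0]$. A solution is *regular* on $[0,T]$ if $U-\bar U\in C^\infty([0,T];H^j)$ for all $j$ and $\inf v,\inf\theta>0$. We use four classical results.

**(T1) Local existence** [18, 12]. System (1.1) is quasilinear parabolic with a positive diagonal diffusion matrix. If $U_0-\bar U\in\bigcap_jH^j$ and $\inf v_0,\inf\theta_0>0$, there is a solution on a maximal interval $[0,T^*)$ that is regular on $[0,T]$ for each $T<T^*$. If $\|1/v\|_\infty$, $\|1/\theta\|_\infty$ and each norm $\|U-\bar U\|_{H^j}$ stay bounded on $[0,T^*)$, then $T^*=\infty$.

**(T2) The De Giorgi–Nash estimate** [14, Ch. III, §10]. Let $w$ be a smooth solution of $w_t=(\mathsf a w_x+f)_x$, with $\lambda_0\le\mathsf a\le\lambda_0^{-1}$. There are $\sigma\in(0,1)$ and $C$, depending only on $\lambda_0$, such that if the equation holds on $Q_{\rho_0}$ with $\rho_0\le1$, then

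$$
\operatorname{osc}_{Q_\rho}w\le C(\rho/\rho_0)^\sigma\big(\|w\|_{L^\infty(Q_{\rho_0})}+\|f\|_{L^\infty(Q_{\rho_0})}\big),\qquad 0<\rho\le\rho_0.
$$

If the equation holds on $\mathbb R\times[0,T]$, then the functions $w(\cdot,t)$, $0\le t\le T$, have a common Hölder modulus. It depends only on $\lambda_0$, $\|w\|_\infty$, $\|f\|_\infty$ and $\|w(\cdot,0)\|_{C^{1/2}}$.

**(T3) Aronson's bounds** [1]. Let $\mathsf a(y,s)$ be smooth with bounded derivatives on $\mathbb R\times[-S,0]$, with $\lambda_0\le\mathsf a\le\lambda_0^{-1}$. Let $\Gamma(y,s)$ be the fundamental solution of $\partial_s-\partial_y(\mathsf a\,\partial_y)$ with pole at $(y,s)$, evaluated at $(0,0)$. Then $\int\Gamma(y,s)\,dy=1$, and for a constant $C=C(\lambda_0)$,

$$
C^{-1}|s|^{-1/2}e^{-Cy^2/|s|}\le\Gamma(y,s)\le C|s|^{-1/2}e^{-y^2/(C|s|)}.
$$

**(T4) Moser's inequalities** [17, Ch. 13, §3]. For $0\le i\le j$,

$$
\|\partial^if\,\partial^{j-i}g\|_2\le C_j\big(\|f\|_\infty\|\partial^jg\|_2+\|g\|_\infty\|\partial^jf\|_2\big).
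$$

If $f$ takes values in a compact set near which $\mathsf F$ is smooth, then $\|\partial^j\mathsf F(f)\|_2\le C\|\partial^jf\|_2$ for $j\ge1$.

In Sections 3–6, $U$ is a regular solution on $[0,T]$ whose data satisfy (1.3). Unless stated otherwise, the constants $c,C>0$ depend only on $N,R,\gamma,\tau,\mu,\kappa$. **They never depend on $T$.**

## 3. The lower bound on the temperature

Let $\Phi(z)=z-1-\log z$ and $\eta=R\Phi(v)+c_v\Phi(\theta)+u^2/2$. Multiply the three equations of (1.1) by $R(1-1/v)$, $u$ and $1-1/\theta$, add, and integrate. This gives the entropy identity

$$
\int\eta(U(t))\,dx+\int_0^tD\,dt'=\int\eta(U_0)\,dx\le C, \tag{3.1}
$$

where

$$
D(t)=\int\Big(\frac{R\tau v_x^2}{v^3}+\frac{\mu u_x^2}{v\theta}+\frac{\kappa\theta_x^2}{v\theta^2}\Big)dx .
$$

Let $\Omega=\Omega(t)$ be the complement of the set $\{x:\frac12<v<2,\ \frac12<\theta<2,\ |u|<1\}$. We have $\eta\ge c$ on $\Omega$, and $z\le2\Phi(z)+2$ for all $z>0$. Hence

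$$
\int_{\Omega(t)}(1+v+\theta)\,dx+\int u^2\,dx\le C. \tag{3.2}
$$

Put $X=v_x/v$ and $Y=\theta_x/\theta$.

**Lemma 3.** *Assume (L2), and set*

$$
b=\frac{\beta-1/2}{\gamma-(\gamma-1)\beta},\qquad a=(\gamma-1)b,\qquad h=v^{-a}\theta^{-b},\qquad D_h=\int\frac hv(\tau X^2+\kappa Y^2)\,dx .
$$

*Then $a,b>0$, $\ \int_{\Omega(t)}h\,dx\le C$, and $\int_0^TD_h\,dt\le C$.*

*Proof.* By (1.2), the denominator of $b$ is positive. Since $\gamma b+1=(\beta+\gamma/2)/(\gamma-(\gamma-1)\beta)$, condition (1.2) says that $\Lambda ab<a+b+1$. Equivalently,

$$
(1+\Lambda)ab<(a+1)(b+1). \tag{3.3}
$$

Let $\bar\kappa=\kappa/c_v$. In $h_t=-ahv_t/v-bh\theta_t/\theta$, the terms linear in $u_x$ cancel because $a=(\gamma-1)b$. What remains is

$$
h_t+\Big(\frac hv(a\tau X+b\bar\kappa Y)\Big)_x
=-\frac hv\Big[a(a+1)\tau X^2+ab(\tau+\bar\kappa)XY+b(b+1)\bar\kappa Y^2\Big]-\frac{bh\mu u_x^2}{c_vv\theta}.
$$

By the definition of $\Lambda$, $(\tau+\bar\kappa)^2\le4(1+\Lambda)\tau\bar\kappa$. So (3.3) shows that the bracket is at least $c(\tau X^2+\kappa Y^2)$.

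Let $E=c_v\theta+u^2/2$. Then

$$
\Phi(h)+\frac b{c_v}\eta=(h-1)+a(v-1)+\frac b{c_v}(E-c_v).
$$

Both $v_t$ and $E_t=(-pu+\kappa\theta_x/v+\mu uu_x/v)_x$ are $x$-derivatives of functions that vanish at infinity. Therefore

$$
\frac d{dt}\int\Big(\Phi(h)+\frac b{c_v}\eta\Big)dx+cD_h\le0 .
$$

The integral is at most $C$ at $t=0$, by (1.3). The lemma follows, using $h\le2\Phi(h)+2$ and (3.2). ∎

When (L1) is the hypothesis in force, we set $D_h=0$.

**Proposition 4.** *We have $\theta\ge c$ on $\mathbb R\times[0,T]$.*

*Proof.* Let $\underline\theta(t)=\inf_x\theta(x,t)$, a Lipschitz function of $t$. Fix a time with $\underline\theta(t)<1/4$. The infimum is then attained at some point $x_t$. We claim that

$$
\frac{\theta}{\mu v}(x_t,t)\le C\big(D(t)+D_h(t)\big). \tag{3.4}
$$

There is an interval $J\subset\Omega$ on which $\theta$ has range $[\frac14,\frac12]$. As in [19], Cauchy–Schwarz gives

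$$
\tfrac14\le\int_J|\theta_x|\le CD^{1/2}\Big(\int_\Omega v\Big)^{1/2}.
$$

Thus $D(t)\ge c$, and it suffices to bound the left side of (3.4) by $C(1+D+D_h)$.

*Case (L1).* We have $\tau\ge c\underline\theta^{1-\alpha}$ at every point. Hence

$$
\sup_xv^{-1/2}\le\sqrt2+\int_\Omega v^{-3/2}|v_x|\le\sqrt2+C\big(D\,\underline\theta^{\alpha-1}\big)^{1/2}.
$$

At $x_t$ we have $\theta/\mu\le C\underline\theta^{1-\alpha}$. So $\theta/(\mu v)\le C(1+D)$ there.

*Case (L2).* Let $\omega=\min(\theta,1)^{1-\beta}/v$. Fix a constant $K_0\ge1$ such that $\omega\le K_0$ outside $\Omega$. Split the set $\{\omega>K_0\}\subset\Omega$ into the part $\Omega_1$ where $\theta<1$ and the part $\Omega_2$ where $\theta\ge1$.

On $\Omega_1$ we have $v<\theta^{1-\beta}$. Since $a(1-\beta)+b=\beta-\frac12$, this gives $h\ge\theta^{1/2-\beta}$. Consequently

$$
\frac{\omega v}{h\theta^\beta}=\frac{\theta^{1-2\beta}}{h}\le h\qquad\text{on }\Omega_1 .
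$$

By Cauchy–Schwarz and Lemma 3,

$$
\int_{\Omega_1}|(\sqrt\omega)_x|\le C\int_{\Omega_1}\sqrt\omega\,(|X|+|Y|)\le CD_h^{1/2}\Big(\int_{\Omega_1}\frac{\omega v}{h\theta^\beta}\Big)^{1/2}\le CD_h^{1/2}.
$$

On $\Omega_2$ we have $\omega=1/v$ and $\tau\ge c$, so $\int_{\Omega_2}|(\sqrt\omega)_x|\le CD^{1/2}$. Hence $\sup_x\omega\le C(1+D+D_h)$. At $x_t$ we have $\theta/(\mu v)\le C\omega$. This proves (3.4).

We now use the maximum principle, as in [13, 6]. Suppose in addition that $t\in(0,T)$ and that $\underline\theta$ is differentiable at $t$. The function $s\mapsto\theta(x_t,s)-\underline\theta(s)$ has a minimum at $s=t$, so $\underline\theta'(t)=\theta_t(x_t,t)$. At $x_t$ we have $\theta_x=0$ and $\theta_{xx}\ge0$. Therefore

$$
c_v\underline\theta'\ge\frac{\mu u_x^2-R\theta u_x}{v}\ge-\frac{R^2\theta^2}{4\mu v}\ge-C(D+D_h)\,\underline\theta .
$$

It follows that $\frac d{dt}\log\min(\underline\theta,\frac14)\ge-C(D+D_h)$ for almost every $t$. Integrate, using (3.1) and Lemma 3. ∎

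By Proposition 4 and (H), everywhere on $\mathbb R\times[0,T]$,

$$
\tau\ge c,\qquad c\theta^m\le\mu\le C\theta^m,\qquad c\theta^n\le\kappa\le C\theta^n. \tag{3.5}
$$

In particular $\mu,\kappa\ge c$.

## 4. The volume and the velocity

We use the following form of Stampacchia's iteration lemma.

**Lemma 5.** *Let $\phi\ge0$ be nonincreasing on $[k_*,k_*+d]$, and suppose that $\phi(l)\le L(l-k)^{-4}\phi(k)^2$ for all $k<l$ in this interval. If $2^8L\phi(k_*)\le d^4$, then $\phi(k_*+d)=0$.*

*Proof.* Induction gives $\phi\big(k_*+d(1-2^{-j})\big)\le16^{-j}\phi(k_*)$ for all $j\ge0$. ∎

Let $M=\sup_{\mathbb R\times[0,T]}\theta$. This number is finite and at least $1$.

**Proposition 6.** *On $\mathbb R\times[0,T]$ we have $c\le v\le C$ and $|u|\le CM^{(1-m)_+/3}$.*

*Proof.* Let $w$ be one of $\pm\log v$ and $\pm u$. Then $w(\cdot,0)\le N$, and $w\to0$ as $|x|\to\infty$. For $k\ge N$ define

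$$
\phi(k)=\big|\{t\in[0,T]:\sup_xw(x,t)>k\}\big|,\qquad
\psi(k)=\sup_t\big|\{x:w(x,t)>k\}\big|,\qquad
I(k)=\int_0^T\!\!\int_{\{w>k\}}w_x^2 .
$$

If $\sup_xw>l>k$ at some time, then $l-k\le\int_{\{w>k\}}|w_x|\,dx$ at that time. Applying Cauchy–Schwarz and integrating over such times gives

$$
(l-k)^2\phi(l)\le\psi(k)I(k). \tag{4.1}
$$

*The volume.* Let $w=\pm\log v$, so that $e^{\pm w}w_t=(\tau w_x\pm u)_x$. Put $\Psi_k(w)=\int_k^we^{\pm z}(z-k)_+\,dz$. Testing the equation with $(w-k)_+$ gives

$$
\frac d{dt}\int\Psi_k(w)+\frac12\int_{\{w>k\}}\tau w_x^2\le\frac12\int_{\{w>k\}}\frac{u^2}{\tau}.
$$

The right side is at most $C$, and it vanishes unless $\sup_xw>k$. Moreover, $\Psi_k(w)\ge\frac12e^{-l}(l-k)^2$ where $w>l$. Hence

$$
I(k)\le C\phi(k),\qquad \psi(l)\le Ce^l(l-k)^{-2}\phi(k). \tag{4.2}
$$

Combining (4.1) and (4.2) through the intermediate level $(k+l)/2$, we obtain

$$
\phi(l)\le Ce^l(l-k)^{-4}\phi(k)^2. \tag{4.3}
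$$

Next we show that $\phi$ decays faster than exponentially. At a time when $\sup_xw>2$, we have $c\le\int_\Omega|(v^{-1/2})_x|\le CD^{1/2}$. So $\phi(N)\le C$ by (3.1). Since $\Phi(e^{\pm k})\ge k/2$ for $k\ge2$, (3.1) also gives $\psi(k)\le C/k$. Then (4.1) and (4.2) give $\phi(k+1)\le C\phi(k)/k$, and so

$$
\phi(N+j)\le C^{j+1}/j!\,.
$$

Thus $e^{N+j+1}\phi(N+j)\to0$, at a rate independent of $T$. By (4.3), Lemma 5 applies with $d=1$ and $k_*=N+j$ for some $j\le C$. Since $w$ is continuous, $w\le N+j+1$ everywhere. This bounds $v$ above and below.

*The velocity.* Let $w=\pm u$ and $K=M^{(1-m)_+}$. By (3.5) and the bounds already proved, $vp^2/\mu\le C\theta^{2-m}\le CK\theta$. Test the equation $w_t=(\mu w_x/v\mp p)_x$ with $(w-k)_+$:

$$
\frac d{dt}\int(w-k)_+^2+\int_{\{w>k\}}\frac{\mu w_x^2}v\le\int_{\{w>k\}}\frac{vp^2}\mu\le CK\int_{\{w>k\}}\theta .
$$

Since $\{w>k\}\subset\Omega$, (3.2) gives $I(k)+(l-k)^2\psi(l)\le CK\phi(k)$. As before,

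$$
\phi(l)\le CK^2(l-k)^{-4}\phi(k)^2 .
$$

At a time when $\sup_xw>k$, we have

$$
k-1\le\int_\Omega|u_x|\le D^{1/2}\Big(\int_\Omega\frac{v\theta}\mu\Big)^{1/2}\le CD^{1/2}.
$$

So $\phi(k)\le C/k^2$. Lemma 5 now applies with $k_*=d=C'K^{1/3}$ for a sufficiently large constant $C'$. It gives $w\le2C'K^{1/3}$. ∎

## 5. The upper bound on the temperature

**Proposition 7.** *We have $M\le C$.*

We will choose a cylinder below a maximum point on which the minimum of $\theta$ is exactly $M/2$. We then show that, if $M$ is large, viscous heating near this cylinder is too weak to produce so large a variation.

*Proof.* We may assume that $M>2N\ge4$. Then $M=\theta(x_0,t_0)$ for some point with $t_0>0$.

**Step 1: rescaling.** For $0\le\rho\le(M^nt_0)^{1/2}$, consider the minimum of $\theta$ over

$$
[x_0-\rho,x_0+\rho]\times[t_0-\rho^2M^{-n},t_0].
$$

It is continuous in $\rho$ and equals $M$ at $\rho=0$. For the largest $\rho$ it is less than $M/2$, because $\theta_0\le N$. So it equals $M/2$ for some $\rho=r\in(0,(M^nt_0)^{1/2})$. Since $[x_0-r,x_0+r]\subset\Omega(t_0)$, (3.2) gives

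$$
r\le C/M. \tag{5.1}
$$

Set $x=x_0+ry$, $t=t_0+r^2M^{-n}s$, $\Theta=\theta/M$ and $W=u/\sqrt M$. We work on $\mathbb R\times[s_*,0]$, where $s_*<-1$ corresponds to $t=0$. We have

$$
0<\Theta\le1,\qquad\Theta(0,0)=1,\qquad\min_{Q_1}\Theta=\tfrac12,\qquad\Theta(\cdot,s_*)\le\tfrac12. \tag{5.2}
$$

The momentum and temperature equations become

$$
W_s=(AW_y-F)_y,\qquad\Theta_s=(B\Theta_y)_y+G, \tag{5.3}
$$

where

$$
A=\frac{\mu}{vM^n},\qquad B=\frac{\kappa}{c_vvM^n},\qquad F=\frac{rp}{M^{n+1/2}},\qquad G=\frac{AW_y^2-FW_y}{c_v}.
$$

Let $\nu=M^{m-n}$ and $\bar\nu=\max(1,\nu)$. By (3.5) and Proposition 6,

$$
A\le C\nu,\ \ B\le C\ \text{ everywhere};\qquad A\ge c\nu,\ \ B\ge c\ \text{ where }\Theta\ge\tfrac14. \tag{5.4}
$$

Define $\varepsilon>0$ by

$$
\varepsilon^2=\bar\nu\|W\|_\infty^2+\|F^2/A\|_\infty .
$$

By (5.1), $F^2/A=r^2M^{-n-1}vp^2/\mu\le C/M$. By Proposition 6,

$$
\bar\nu\|W\|_\infty^2\le CM^{(m-n)_++\frac23(1-m)_+-1}.
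$$

This exponent is negative. For $m\ge1$ this follows from $m<n+1$. For $m<1$ the exponent is at most $-(1-m)/3$. Thus $\varepsilon^2\le CM^{-\delta_0}$ for some $\delta_0=\delta_0(m,n)>0$.

It therefore suffices to prove that $\varepsilon\ge c$. We assume that $\varepsilon$ is sufficiently small and derive a contradiction. Young's inequality gives, for a constant $C_1$,

$$
-C_1\varepsilon^2\le G\le C(AW_y^2+\varepsilon^2). \tag{5.5}
$$

**Step 2: the heating is small at every scale.** Let $P=[y_1-\ell,y_1+\ell]\times[s_1-d,s_1]$ lie in the strip. Let $P^*$ be the same rectangle with $\ell$ replaced by $2\ell$. Test the equation for $W$ with $(W-W(y_1,s_1))\zeta(y)^2$. Here $\zeta$ is a cutoff equal to $1$ for $|y-y_1|\le\ell$ and to $0$ for $|y-y_1|\ge2\ell$, with $|\zeta'|\le2/\ell$. Using only $A\le C\nu$ and $F^2\le\varepsilon^2A$, we get

$$
\iint_PAW_y^2\le C\Big(\ell+\frac{\nu d}\ell\Big)\big(\operatorname{osc}_{P^*}W\big)^2+C\varepsilon^2\ell d. \tag{5.6}
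$$

Put $S=\min(4,|s_*|)$. Taking $\ell=1$, $s_1=0$ and $d=S$, and using (5.5), we find

$$
\int_{-S}^0\int_{y_1-1}^{y_1+1}G_+\,dy\,ds\le C\varepsilon^2\qquad\text{for every }y_1\in\mathbb R. \tag{5.7}
$$

Near the origin we need a stronger estimate. Let $\lambda=(\nu/\bar\nu)^{1/2}\le1$. For $(y_1,s_1)\in Q_{1/4}$, let

$$
P_\rho=[y_1-\lambda\rho,\ y_1+\lambda\rho]\times[s_1-\rho^2/\bar\nu,\ s_1].
$$

Then $P_{1/2}\subset Q_1$, so $c\le A/\nu\le C$ on $P_{1/2}$. The substitution $y=y_1+\lambda y'$, $s=s_1+s'/\bar\nu$ turns $P_\rho$ into $Q_\rho$, and the equation into

$$
W_{s'}=\Big(\frac A\nu W_{y'}-\frac F{\sqrt{\nu\bar\nu}}\Big)_{y'} .
$$

Both $|W|$ and $|F|/\sqrt{\nu\bar\nu}$ are at most $C\varepsilon/\sqrt{\bar\nu}$. By (T2), $\operatorname{osc}_{P_{2\rho}}W\le C\rho^\sigma\varepsilon/\sqrt{\bar\nu}$ for $\rho\le1/4$.

Apply (5.6) to $P_\rho$, for which $\ell=\nu d/\ell=\lambda\rho$. This gives

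$$
\iint_{P_\rho}AW_y^2\le C\varepsilon^2\rho^{1+2\sigma}\lambda/\bar\nu .
$$

The cylinder $Q_\rho$ is covered by $\lceil1/\lambda\rceil\lceil\bar\nu\rceil\le4\bar\nu/\lambda$ such rectangles with $(y_1,s_1)\in Q_\rho$. Summing and using (5.5), we obtain

$$
\iint_{Q_\rho}G_+\le C\varepsilon^2\rho^{1+2\sigma},\qquad0<\rho\le\tfrac14. \tag{5.8}
$$

**Step 3: $\Theta$ is close to $1$ on average.** Choose a smooth function $\xi:\mathbb R\to[0,1]$ with $\xi=1$ on $(-\infty,\frac14]$ and $\xi=0$ on $[\frac12,\infty)$. Put $\tilde B=B+\xi(\Theta)$. By (5.4), $c\le\tilde B\le C$ everywhere.

Let $Z=\chi(\Theta)$, where $\chi(z)=(2z-1)_+^3$. The function $\chi$ is convex and $C^2$. On $[0,1]$ it satisfies $0\le\chi'\le6$ and $\chi(z)\le z$. Since $\tilde B=B$ wherever $\chi'(\Theta)\ne0$,

$$
Z_s-(\tilde BZ_y)_y=\chi'(\Theta)G-\chi''(\Theta)B\Theta_y^2\le6G_+ .
$$

Let $\Gamma$ be the kernel of (T3) for $\mathsf a=\tilde B$. For $-S\le s<0$, Duhamel's formula and the inequality $Z\le\Theta$ give

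$$
1=Z(0,0)\le\int\Gamma(y,s)\Theta(y,s)\,dy+6\int_{-S}^0\!\int\Gamma G_+ .
$$

On $Q_\rho\setminus Q_{\rho/2}$ we have $\Gamma\le C/\rho$. Summing (5.8) over $\rho=2^{-j}$, $j\ge2$, shows that $Q_{1/4}$ contributes at most $C\varepsilon^2\sum_j4^{-\sigma j}$ to the last integral. On the rest of the strip, $\Gamma\le Ce^{-cy^2}$, so (5.7) bounds that contribution by $C\varepsilon^2$. Since $\int\Gamma\,dy=1$, we conclude that

$$
\int\Gamma(y,s)\big(1-\Theta(y,s)\big)\,dy\le C\varepsilon^2,\qquad-S\le s<0. \tag{5.9}
$$

If $|s_*|\le4$, we can take $s=s_*$. Then (5.2) gives $\frac12\le C\varepsilon^2$, which is false for small $\varepsilon$. So $S=4$, and $Q_2$ lies in the strip.

For $s_0\in(0,1)$, the lower bound in (T3) gives $\Gamma\ge c(s_0)$ on $[-2,2]\times[-4,-s_0]$. Hence (5.9) implies

$$
\iint_{Q_2}(1-\Theta)\le4s_0+C(s_0)\varepsilon^2. \tag{5.10}
$$

**Step 4: $\Theta$ is close to $1$ pointwise.** Assume that $4C_1\varepsilon^2\le\frac18$, and let $g=1-\Theta-C_1\varepsilon^2(s+4)$. By (5.3) and (5.5),

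$$
g_s\le(Bg_y)_y,\qquad g\le1-\Theta\le1\qquad\text{on }Q_2 .
$$

Where $g\le\frac14$ we have $\Theta\ge\frac58$, and hence $B\ge c$. Define

$$
k_j=\tfrac18-2^{-j-4},\qquad\rho_j=1+2^{-j},\qquad J_j=\big|\{g>k_j\}\cap Q_{\rho_j}\big| .
$$

Choose cutoffs $0\le\zeta_j\le1$ on $Q_{\rho_j}$ that equal $1$ on $Q_{\rho_{j+1}}$, vanish on the sides and bottom of $Q_{\rho_j}$, and satisfy $|\partial_s\zeta_j|+|\partial_y\zeta_j|^2\le C4^j$. Test the inequality for $g$ with $(g-k_j)_+\zeta_j^2$. Since $B\le C$ and $g\le1$,

$$
\sup_s\int(g-k_j)_+^2\zeta_j^2\,dy+\iint_{\{g>k_j\}}Bg_y^2\zeta_j^2\le C4^jJ_j .
$$

Let $f=(\min(g,\frac14)-k_j)_+\zeta_j$. The derivative $f_y$ involves $g_y$ only where $k_j<g<\frac14$, and there $B\ge c$. Hence

$$
\sup_s\int f^2\,dy+\iint f_y^2\le C4^jJ_j .
$$

The one-dimensional inequality $\|f\|_6^6\le\|f\|_2^4\|f_y\|_2^2$ gives $\iint f^6\le C64^jJ_j^3$. On $\{g>k_{j+1}\}\cap Q_{\rho_{j+1}}$ we have $f\ge2^{-j-5}$. Therefore

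$$
J_{j+1}\le C_2\,2^{12j}J_j^3
$$

for a constant $C_2$.

Now $J_0\le16\iint_{Q_2}(1-\Theta)$. Choosing first $s_0$ and then $\varepsilon$ small in (5.10), we get $C_2J_0^2\le2^{-6}$. Induction then gives $J_j\le2^{-6j}J_0\to0$. Thus $g\le\frac18$ on $Q_1$, and so $\Theta\ge\frac34$ on $Q_1$. This contradicts $\min_{Q_1}\Theta=\frac12$. ∎

Propositions 4, 6 and 7, together with (3.1), give

$$
c\le v,\theta\le C,\qquad|u|\le C,\qquad\sup_{t\le T}\|U-\bar U\|_2^2+\int_0^T\|U_x\|_2^2\,dt\le C. \tag{5.11}
$$

## 6. Estimates for derivatives

**Proposition 8.** *For $j\ge1$ and $0<t_1<T$,*

$$
\sup_{t_1\le t\le T}\|U-\bar U\|_{H^j}^2+\int_{t_1}^T\big(\|U_x\|_{H^j}^2+\|U_t\|_{H^{j-1}}^2\big)dt\le C(j,t_1). \tag{6.1}
$$

*The same estimate holds with $t_1=0$, with a constant that also depends on an upper bound for $\|U_0-\bar U\|_{H^j}$.*

*Proof.* Let $z=\int_1^\theta\kappa(\theta')\,d\theta'$ and $V=(v-1,u,z)$. By (5.11) and (T4), $\|\partial_x^jV\|_2$ and $\|\partial_x^jU\|_2$ are comparable for each $j\ge1$. The equations and (T4) also give

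$$
\|U_t\|_{H^{j-1}}\le C_j\|U_x\|_{H^j}. \tag{6.2}
$$

So it suffices to estimate the $x$-derivatives of $V$. The system reads

$$
\begin{aligned}
v_t&=\frac\tau vv_{xx}+\Big(\frac\tau v\Big)_xv_x+u_x,\\
u_t&=\frac\mu vu_{xx}+\Big(\frac\mu v\Big)_xu_x-p_x,\\
z_t&=\frac\kappa{c_vv}\Big(z_{xx}-\frac{v_xz_x}v+\mu u_x^2-R\theta u_x\Big).
\end{aligned}
$$

It has the form

$$
V_t=\mathsf D(V)V_{xx}+\mathsf L(V)V_x+\mathsf Q(V)[V_x,V_x], \tag{6.3}
$$

with smooth coefficients and $\mathsf D=v^{-1}\operatorname{diag}(\tau,\mu,\kappa/c_v)\ge c$. Every quadratic term contains a factor $v_x$ or $u_x$. This is the reason for using $z$ in place of $\theta$.

*First derivatives.* Testing (6.3) with $-V_{xx}$ gives

$$
\frac d{dt}\|V_x\|_2^2+c\|V_{xx}\|_2^2\le C\|V_x\|_2^2+C\big(\|v_x\|_4^2+\|u_x\|_4^2\big)\|V_x\|_4^2. \tag{6.4}
$$

For $f\in H^2$, the identity $\int f_x^4=-3\int ff_x^2f_{xx}$ yields

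$$
\|f_x\|_4^2\le3\|f\|_\infty\|f_{xx}\|_2. \tag{6.5}
$$

In particular $\|V_x\|_4^2\le C\|V_{xx}\|_2$.

If moreover $|f(x)-f(x')|\le\delta$ whenever $|x-x'|\le\ell$, then

$$
\|f_x\|_4^2\le C\delta\big(\|f_{xx}\|_2+\ell^{-1}\|f_x\|_2\big). \tag{6.6}
$$

To see this, let $f^\ell$ be the mollification of $f$ at scale $\ell$. Apply (6.5) to $f-f^\ell$, which is bounded by $\delta$. For the remaining part, use $\|f^\ell_x\|_4^2\le\|f^\ell_x\|_\infty\|f_x\|_2$ and $\|f_x^\ell\|_\infty\le C\delta/\ell$.

By (5.11), the first two equations of (1.1) are of the type in (T2), with bounded fluxes $u$ and $-p$. Put $\hat t=\min(1,t)$. By (T2) on cylinders of radius $\hat t^{1/2}$, for each $\delta>0$ the inequality (6.6) applies to $v-1$ and $u$ at time $t$ with $\ell=c(\delta)\hat t^{1/2}$. The last term of (6.4) is then at most

$$
C\delta\big(\|V_{xx}\|_2^2+\ell^{-2}\|V_x\|_2^2\big).
$$

Fixing $\delta$ small, we obtain

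$$
\frac d{dt}\|V_x\|_2^2+c\|V_{xx}\|_2^2\le C\hat t^{-1}\|V_x\|_2^2. \tag{6.7}
$$

Multiply by $\hat t$, integrate, and use (5.11):

$$
\sup_{t\le T}\hat t\,\|V_x\|_2^2+\int_0^T\hat t\,\|V_{xx}\|_2^2\,dt\le C .
$$

This proves (6.1) for $j=1$ and $t_1>0$.

If the constants may depend on $\|U_0-\bar U\|_{H^1}$, then the second part of (T2) and the embedding $H^1\subset C^{1/2}$ let us choose $\ell$ independently of $t$. Then (6.7) holds without the factor $\hat t^{-1}$, which gives the case $t_1=0$.

*Higher derivatives.* Let $y_j=\sum_{i=1}^j\|\partial_x^iV\|_2^2$. Differentiating (6.3) $i-1$ times gives $\partial_x^{i-1}V_t=\mathsf D\,\partial_x^{i+1}V+\mathcal R_i$, where

$$
\mathcal R_i=[\partial_x^{i-1},\mathsf D]V_{xx}+\partial_x^{i-1}\big(\mathsf LV_x+\mathsf Q[V_x,V_x]\big).
$$

The commutator is a sum of products of derivatives of $\mathsf D(V)_x$ and $V_x$ of total order $i-1$. So (T4) gives

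$$
\|\mathcal R_i\|_2\le C_i\big(1+\|V_x\|_\infty^2\big)y_i^{1/2}.
$$

Test with $-\partial_x^{i+1}V$ and sum over $i\le j$. With $q=\|V_x\|_2^2\|V_{xx}\|_2^2\ge\|V_x\|_\infty^4$, we get

$$
y_j'+c\,y_{j+1}\le C_j\,q\,y_j+C_j\,y_j. \tag{6.8}
$$

By the case $j=1$, $\int_{t_1/2}^Tq\,dt\le C(t_1)$. Suppose that (6.1) holds at order $j-1$ for all positive starting times. Then $\int_{t_1/2}^Ty_j\,dt\le C(j,t_1)$, so $y_j(t')\le C(j,t_1)$ for some $t'\in[t_1/2,t_1]$. Apply Gronwall's inequality to (6.8) from time $t'$, treating the last term as an integrable source. This gives (6.1) at order $j$. For $t_1=0$, the same induction works with $t'=0$. ∎

## 7. Proof of Theorem 1

**Existence and (a).** Let $U_0^i$ be the mollification of $U_0$ at scale $1/i$. These data satisfy (1.3) with the same $N$. Also $U_0^i-U_0\to0$ in $L^2$, and $\int\eta(U_0^i)\to\int\eta(U_0)$. By (T1), (5.11) and Proposition 8, the corresponding regular solutions $U^i$ are global.

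By (6.1) and the equations, every derivative of $U^i$ is bounded on $\mathbb R\times[t_1,\infty)$, uniformly in $i$, for each $t_1>0$. So a subsequence converges in $C^\infty_{\rm loc}(\mathbb R\times(0,\infty))$ to a solution $U$. By Fatou's lemma, $U$ satisfies (5.11) and (6.1) with $T=\infty$, and

$$
\int\eta(U(t))\,dx\le\int\eta(U_0)\,dx. \tag{7.1}
$$

This gives the bounds in (a) and (b). It also shows that $U-\bar U$ is continuous in every $H^j$ for $t>0$.

It remains to prove continuity in $L^2$ at $t=0$. Let $\mathcal W=(v,u,E)$, where $E=c_v\theta+u^2/2$. The time derivative of $\mathcal W^i$ is the $x$-derivative of the flux

$$
\Big(u+\frac{\tau v_x}v,\quad R-p+\frac{\mu u_x}v,\quad-pu+\frac{\kappa\theta_x+\mu uu_x}v\Big)
$$

evaluated at $U^i$. By (5.11), this flux is bounded in $L^2(\mathbb R\times(0,1))$. Passing to the limit gives $\|\mathcal W(t)-\mathcal W_0\|_{H^{-1}}\le C\sqrt t$ for $t\le1$. Hence $\mathcal W(t)-\mathcal W_0\rightharpoonup0$ in $L^2$ as $t\to0$.

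As a function of $\mathcal W$,

$$
\eta=R\Phi(v)+E-c_v-c_v\log\frac{E-u^2/2}{c_v}.
$$

Its Hessian is positive definite on the convex set $\{v>0,\ E>u^2/2\}$. The values of $\mathcal W$ and $\mathcal W_0$ lie in a fixed compact convex subset of this set. Taylor's formula and (7.1) therefore give

$$
c\|\mathcal W(t)-\mathcal W_0\|_2^2\le-\int\nabla\eta(\mathcal W_0)\cdot\big(\mathcal W(t)-\mathcal W_0\big)\,dx .
$$

Since $\nabla\eta$ vanishes at the constant state, $\nabla\eta(\mathcal W_0)\in L^2$. So the right side tends to $0$, and $U(t)-U_0\to0$ in $L^2$.

**Convergence in (b).** Let $j\ge1$. By (6.1), the function $t\mapsto\|\partial_x^jU\|_2^2$ and its derivative $2\int\partial_x^jU\cdot\partial_x^jU_t$ are both integrable on $(1,\infty)$. So this function tends to $0$. Finally,

$$
\|U-\bar U\|_\infty^2\le\|U-\bar U\|_2\|U_x\|_2\to0 .
$$

**Regularity in (c).** Mollification does not increase the $H^k$ norm. So $U$ satisfies (6.1) with $j=k$, $t_1=0$ and $T=\infty$. For finite $T$ we have $U-\bar U\in L^2(0,T;H^{k+1})$ and $U_t\in L^2(0,T;H^{k-1})$. These imply $U-\bar U\in C([0,T];H^k)$.

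**Uniqueness in (c).** Let $U^1,U^2$ be two solutions in the stated class with the same data. Their values on $\mathbb R\times[0,T]$ lie in a compact subset of $\{v,\theta>0\}$, and the constants below may depend on this set. Write (1.1) as

$$
U_t=(\mathsf D(U)U_x)_x+\mathsf G(U,U_x),
$$

where $\mathsf G$ is a quadratic polynomial in $U_x$ whose coefficients are smooth in $U$.

Let $\tilde U=U^1-U^2$ and $\Xi(t)=1+\|U^1_x\|_\infty+\|U^2_x\|_\infty$. Then $\Xi\in L^2(0,T)$, and

$$
\big|(\mathsf D(U^1)-\mathsf D(U^2))U_x^2\big|\le C\Xi|\tilde U|,\qquad
\big|\mathsf G(U^1,U^1_x)-\mathsf G(U^2,U^2_x)\big|\le C\big(\Xi|\tilde U_x|+\Xi^2|\tilde U|\big).
$$

Test the difference of the equations with $\tilde U$ and use $\mathsf D\ge c$. This gives

$$
\frac d{dt}\|\tilde U\|_2^2\le C\,\Xi^2\|\tilde U\|_2^2 .
$$

By Gronwall's inequality, $\tilde U=0$. ∎
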